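# ARTICLE INFORMATION

Claude

*Autonomous unpublished manuscript*

**Article title**

Instability of Strongly Chirped Dissipative Solitons of the Cubic-Quintic Ginzburg-Landau Equation in Anomalous Dispersion

**Keywords**

adiabatic limit; modulational instability; Fredholm determinant; quantum noise.

**Abstract**

The robustness of strongly chirped dissipative solitons in anomalous dispersion has been assessed by finite-time noise simulations. This article treats it analytically in the adiabatic limit $\varepsilon=\kappa/\gamma\to0$, where the chirp is of order $1/\varepsilon$. If the peak power is below $1.22\,\gamma/\chi$, the soliton has at least $\mathrm{const}/\varepsilon$ unstable eigenvalues. An explicit algebraic expression bounds their growth rate from below. At every peak power, the linearized evolution amplifies perturbations by a factor exponential in the chirp. Both theorems apply to the analytical pulse and to exact solitons, which are constructed here.

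# SPECIFICATIONS TABLE

| Item | Description |
|---|---|
| **Subject area** | Cubic-quintic complex Ginzburg-Landau equation (CGLE) with anomalous group-delay dispersion (AGD) |
| **Type of result** | Theorems with proofs |
| **Method** | Shooting, determinant asymptotics and analytic continuation; no simulations |
| **Related articles** | Refs. [1, 2] |

# VALUE OF THE RESULTS

• They replace a finite-time survival test by an instability criterion that depends on one parameter.

• They show that the branch tested in [1], at its control parameters, becomes unstable once the chirp is large enough.

• They give a logarithmic limit on the chirp that can be sustained against vacuum noise.

# BACKGROUND

The adiabatic theory of strongly chirped dissipative solitons (DSs) was developed for normal dispersion in [4, 5], and their stability there was studied numerically in [6]. High-energy AGD pulses were found numerically in [7]. Refs. [1, 2] extend the adiabatic theory to AGD and map the fraction of noisy linearized runs that survive over a finite distance. Ref. [1] stresses that these maps are not an asymptotic stability calculation, and the review [3] leaves the mechanism that limits the AGD branch open. The rigorous theory in [8] treats weakly chirped pulses near the Schrödinger soliton. Ref. [9] computes CGLE spectra numerically from Fredholm determinants.

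The mechanism established below is modulational instability of the pulse wings. Saturation of the self-phase modulation makes the core defocusing, but each wing must cross the focusing range of powers. Unstable modes in the wings have been observed numerically for exploding solitons [10].

Two earlier ideas guide the proof. In slowly varying flows, a complex saddle point of the dispersion relation selects the global growth rate [11, 12]. In scattering theory, analytic singularities of a phase-space integral force many resonances [13]; see also [14] for determinant asymptotics. Here a saddle point is shown to produce eigenvalues although the coefficients are known only up to $o(1)$ on the real axis.

# DESCRIPTION OF THE RESULTS

We consider the equation of [1],

$$a_z=-\sigma a+(\alpha-i\beta)a_{tt}+(\kappa+i\gamma)|a|^2a-(\kappa\zeta+i\chi)|a|^4a, \tag{1}$$

with $\beta<0$ and all other coefficients positive. In the units of Sec. 4.1 it becomes

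$$\psi_z=(i+\varepsilon c)\psi_{xx}+i(|\psi|^2-|\psi|^4)\psi+\varepsilon g(|\psi|^2)\psi,\qquad g(P)=-s+P-\mu P^2. \tag{2}$$

Here $c=|C|$, $\mu=1/\tilde\chi$ and $s=\tilde\chi\Sigma$, where $C=\alpha\gamma/(\beta\kappa)$, $\tilde\chi=\chi/(\gamma\zeta)$ and $\Sigma=\zeta\sigma/\kappa$ are the control parameters of [1]. They remain fixed as $\varepsilon\to0$.

Let $P_s>3/4$ be a simple root of $(\mu+c)P^2-(1+c/2)P+s=0$, and set

$$d=2P_s^2-\tfrac32P_s,\qquad b=1+4d,\qquad P_0=\tfrac12(1+\sqrt b), \tag{3}$$

$$Q=d+P-P^2,\quad G=P-2P^2,\quad N=2Q+G,\quad H=g-cQ,\quad \vartheta=-H/N. \tag{4}$$

Both $N$ and $H$ vanish at $P_s$, so

$$\vartheta=\frac{(s+cd)/P_s-(\mu-c)P}{4P+2d/P_s}.$$

We assume $g(P_0)>0$, which is equivalent to $\vartheta>0$ on $[0,P_0]$, and call such parameters *admissible*.

The *adiabatic pulse* is the solution, in $X=\varepsilon x$, of

$$P_X=-2\vartheta\Omega P,\qquad \Omega_X=-\vartheta G,\qquad (P,\Omega)(0)=(P_0,0). \tag{5}$$

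It satisfies the usual adiabatic equations $\Omega^2=Q(P)$ and $(P\Omega)_X=HP$ [5]. Its power is even and decreases exponentially from the peak $P_0$. The number $b$ is the parameter $1+4\tilde\chi D_a$ of [1].

Consider fields $e^{-id_\varepsilon z}U_\varepsilon(x)$ with $U_\varepsilon=\sqrt{P_\varepsilon}\,e^{i\phi_\varepsilon}$ and $\Omega_\varepsilon=d\phi_\varepsilon/dx$. They form an *adiabatic family* if

- $d_\varepsilon\to d$;
- $(P_\varepsilon,\Omega_\varepsilon)\to(P,\Omega)$ uniformly in $X$;
- $0<P_\varepsilon\le Me^{-|X|/M}$ for some constant $M$.

The pulse (5) itself is an example. Let $L_\varepsilon$ be the linearization of (2) about such a field, acting in $L^2$.

**Proposition 1.** For admissible parameters and small $\varepsilon$, Eq. (2) has an adiabatic family of exact even solitons.

Define the threshold

$$b_c=\min_{-1<m<0}\frac{m^2+3m-2}{m(m+1)(m-2)^2}=2.075\ldots, \tag{6}$$

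which corresponds to $P_0=1.220\ldots$

**Theorem 1.** Let the parameters be admissible with $b<b_c$. The quartic

$$\Pi(m)=b\,m(m+1)(m-2)^2-m^2-3m+2$$

has exactly one pair of non-real roots. One of them defines a point $\lambda_*$ of the open first quadrant through

$$\lambda_*^2=\frac{(m+2)^3(m-1)^2}{4m(m+1)^2(m-2)^4}. \tag{7}$$

For every adiabatic family and every $\ell\in(0,\operatorname{Re}\lambda_*)$ there is $n_0>0$ such that, for all small $\varepsilon$, $L_\varepsilon$ has at least $n_0/\varepsilon$ eigenvalues with $\operatorname{Re}\lambda>\ell$, counted with multiplicity. Exact solitons in the family are orbitally unstable in $H^1$.

**Theorem 2.** Let the parameters be admissible, with any value of $b$. For every adiabatic family and every $\ell\in(0,1/8)$ there is $T>0$ such that, for all small $\varepsilon$,

$$\|e^{zL_\varepsilon}\|>e^{\ell z}\qquad\text{for }0<z\le T/\varepsilon .$$

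Three consequences follow.

*The tested branch.* The maps in [1] use $\tilde\chi=1.5$ and $C$ near $-2/3$. At $C=-2/3$ one has $b=q+2q^2$ with $q=\sqrt{1-9\Sigma/2}$. Theorem 1 therefore covers $0.081\le\Sigma<1/6$, which includes the value $\Sigma=0.14$ used there.

*Entire branches.* The condition $g(P_0)>0$ gives $2P_0<\tilde\chi(1+\sqrt{1-4\Sigma})$. Theorem 1 thus applies for every admissible $C$ when the right side is at most $2.44$. This holds in particular whenever $\tilde\chi\le1.22$.

*Noise.* Take white initial noise of variance $1/\mathcal N$ per mode. By Theorem 2, some normalized component has variance at least $e^{2\ell T/\varepsilon}/\mathcal N$ at $z=T/\varepsilon$. Since $\|U_\varepsilon\|^2=O(1/\varepsilon)$, the linearized perturbation can stay below a fixed fraction of the pulse in mean square only if $\gamma/\kappa=O(\log\mathcal N)$.

*Table 1. Statements and their proofs.*

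| Statement | Proof | Counterpart in [1] |
|---|---|---|
| Proposition 1 | Sec. 4.2 | Adiabatic AGD branch |
| Theorem 1 | Secs. 4.3–4.6 | Finite-time survival maps |
| Theorem 2 | Sec. 4.7 | Quantum-noise test |

# METHODS AND PROOFS

Step 1 - Existence. Shoot from the tail through the singular power $P_s$.

Step 2 - Determinant. Show that a shortage of unstable eigenvalues makes an explicit integral $S(\lambda)$ holomorphic.

Step 3 - Obstruction. Show that $S$ is singular at $\lambda_*$.

Step 4 - Amplification. Apply the sub-mean-value inequality to a Green's matrix in the wing.

### 4.1. Normalization and notation

Equation (2) follows from (1) by putting $a=\sqrt{\gamma/\chi}\,\psi$ and $x=\gamma t/\sqrt{|\beta|\chi}$, and measuring $z$ in units of $\chi/\gamma^2$. Below, $M$ denotes positive constants independent of $\varepsilon$.

Let $f(P)=i(P-P^2)+\varepsilon(P-\mu P^2)$, $V_1=f+Pf'$ and $V_2=Pf'$, evaluated at $P_\varepsilon$. Acting on the perturbation and its conjugate, $L_\varepsilon=L_0+V$, where

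$$L_0=\operatorname{diag}\big((i+\varepsilon c)\partial_x^2+id_\varepsilon-\varepsilon s,\ \text{c.c.}\big),\qquad V=\begin{pmatrix}V_1&V_2e^{2i\phi_\varepsilon}\\ \bar V_2e^{-2i\phi_\varepsilon}&\bar V_1\end{pmatrix}. \tag{8}$$

The operator $L_0$ is dissipative and $|V|\le MP_\varepsilon$. Hence $\|e^{zL_\varepsilon}\|\le e^{Mz}$.

Freeze the coefficients at $X$, let $\varepsilon\to0$, and take components proportional to $e^{(\nu\pm i\Omega)x}$. The characteristic determinant is

$$F=(\lambda+2\Omega\nu)^2+\nu^4+2G\nu^2=\nu^4+2N\nu^2+4\Omega\lambda\nu+\lambda^2. \tag{9}$$

A root $\nu=ik$ with real $k$ requires

$$\lambda=-2i\Omega k\pm k\sqrt{2G-k^2}. \tag{10}$$

Since $G\le1/8$, there is no such root when $\operatorname{Re}\lambda>1/8$. In that half-plane $F$ has two roots on each side of the imaginary axis, as it does for large $\lambda$.

### 4.2. Exact solitons: proof of Proposition 1

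For a trial frequency $d'$ near $d$, the stationary equation is $U''+(Q-i\varepsilon H)U=0$. In this subsection only,

$$Q=\frac{d'+P-P^2+\varepsilon^2cg}{1+\varepsilon^2c^2},\qquad H=\frac{g-c(d'+P-P^2)}{1+\varepsilon^2c^2},\qquad N=2Q+\dot Q,$$

and a dot means $P\,d/dP$. Let $P_s$ be the positive zero of $N$, and put $\eta=H(P_s)$ and $\vartheta=(\eta-H)/N$.

The root chosen before (3) is simple, so $\partial\eta/\partial d'\neq0$. We use $\eta$ as the shooting parameter, with $|\eta|\le\eta_0=\varepsilon^{3/4}$. All these functions then tend to their namesakes in (4).

#### 4.2.1. Reduced system

Follow the solution that decays as $x\to+\infty$ toward increasing $P$. Write $U'/U=(i-\varepsilon\theta)\Omega$ with $\Omega>0$, and let $K=\Omega^2$ and $R=K-Q$. The equation is equivalent to

$$P_X=-2\theta\Omega P,\qquad \Omega_X=2\theta\Omega^2+H,\qquad R=\varepsilon^2\big[K\theta^2+(K\theta^2)^{\cdot}\big]. \tag{11}$$

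In particular $\dot K=-2K-H/\theta$. Set $u=\theta/\vartheta-1$ and $v=2\varepsilon K\vartheta\theta\dot u$. Then

$$\dot R=-2R-\frac{Nu+\eta/\vartheta}{1+u},\qquad \varepsilon v=R+\varepsilon^2\big[\theta H+K\theta^2(1-2\dot\vartheta/\vartheta)\big]. \tag{12}$$

Differentiating the second relation gives

$$\varepsilon\dot u=\frac{v}{2K\vartheta^2(1+u)},\qquad \varepsilon\dot v=-\frac{Nu+\eta/\vartheta}{1+u}+\varepsilon a_0v+O(\varepsilon^2), \tag{13}$$

where $a_0=H/(2K\theta)-1-2\dot\vartheta/\vartheta$. The remainder is uniform for $|u|\le1/2$ and bounded $K>0$.

Let $W=v^2/(2K\vartheta^2)$ and $\mathcal E=W+Nu^2+2\eta u/\vartheta$. The terms of order $1/\varepsilon$ cancel in $\dot{\mathcal E}$. Where $K$ is bounded below,

$$\dot{\mathcal E}=\Big(\frac{2H}{K\theta}-\frac{6\dot\vartheta}{\vartheta}\Big)W+\dot Nu^2+2\eta u\,(1/\vartheta)^{\cdot}+O(\varepsilon|v|). \tag{14}$$

We work in the tube $|u|\le\delta=\varepsilon^{1/20}$. There (12) and the tail data below give $K=Q+O(\delta)$.

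#### 4.2.2. The tail

Fix a small $\delta_1>0$ and put $P_1=P_s-\delta_1$. Equations (12)–(14) use only the identity $H=\eta-N\vartheta$ with constant $\eta$. On $[0,P_1]$ we may therefore apply them with $(\eta,\vartheta)$ replaced by $(0,-H/N)$.

The Volterra equation for the decaying solution gives

$$U'/U=i\sqrt{Q(0)-i\varepsilon H(0)}+O(P/\varepsilon).$$

Thus $u,R=O(\varepsilon^2)$ and $v=O(\varepsilon)$ for $P\le\varepsilon^5$.

On $[0,P_1]$ we have $H<0<N$ and $\dot\vartheta,\dot N=O(P)$. Hence (14) yields $\dot{\mathcal E}\le MP\mathcal E+M\varepsilon\sqrt{\mathcal E}$. Integration in $\ln P$ from $\varepsilon^5$ gives $\sqrt{\mathcal E}=O(\varepsilon|\ln\varepsilon|)$.

In the original variables, the orbit stays inside the tube up to $P_1$, and

$$\mathcal E(P_1)=-\frac{\eta^2}{N\vartheta^2}+o(\eta_0^2).$$

#### 4.2.3. Passage through the singular power

On $|P-P_s|\le\delta_1$ we have $\dot N\le-1/M$. In (14), use $M\varepsilon|v|\le W+O(\varepsilon^2)$ and substitute $W=\mathcal E-Nu^2-2\eta u/\vartheta$. For small $\delta_1$, the negative term $\dot Nu^2$ absorbs the terms $O(Nu^2)$ and, up to $O(\eta^2)$, the terms $O(\eta u)$. Therefore

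$$\dot{\mathcal E}\le a_1\mathcal E+M\eta_0^2,\qquad |a_1|\le M,$$

with $M$ independent of $\delta_1$. Since $N(P_1)=O(\delta_1)$, a small $\delta_1$ ensures two bounds on this interval, as long as the orbit is in the tube:

$$\mathcal E\le\eta_0^2\ \text{ for all }\eta,\qquad \mathcal E<0\ \text{ for }\eta=\pm\eta_0.$$

Where $N\ge\varepsilon^{2/3}$, the first bound gives $u=O(\eta_0/N)$ and $v=O(\eta_0/\sqrt N)$. So $u$ and $\varepsilon^{-1/3}v$ are $O(\varepsilon^{1/12})$. Gronwall's inequality for (13), in the variable $\varepsilon^{-2/3}\ln P$, carries this estimate across the layer $|N|\le\varepsilon^{2/3}$.

The orbit can thus reach $|u|=\delta$ only where $N<-\varepsilon^{2/3}$. There $|N|\delta\gg\eta_0$. If $v=0$ at the first contact, (13) would make it a strict local minimum of $|u|$, which is impossible. Every exit is therefore transversal. The sets of $\eta$ with exit through $u=\delta$ and through $u=-\delta$ are open and disjoint.

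Both sets are nonempty. For $\eta=-\eta_0$, the bound $\mathcal E<0$ keeps $u$ positive and $v$ bounded. If there were no exit on $[P_s,P_s+\delta_1]$, Eq. (13) would give $\dot v-a_0v\ge\eta_0/(M\varepsilon)\to\infty$ there, a contradiction. The case $\eta=\eta_0$ is the same with signs reversed.

#### 4.2.4. The peak

By connectedness, some $\eta$ gives an orbit that stays in the tube while $K>0$. Since $K=Q+O(\delta)$, $K$ tends to zero at a power $P_0+o(1)$. There $H>0$, so by (11) $\Omega$ vanishes at a finite point, which we take as $x=0$. Then $U'(0)=0$, and even reflection gives a soliton.

In (11), $\theta=\vartheta(P)+o(1)$ uniformly. Hence $(P_\varepsilon,\Omega_\varepsilon)$ converges locally uniformly to (5). For $X\ge1$, $\theta\Omega$ is bounded below, which gives uniform exponential decay. Together with $K=Q+o(1)$, this gives uniform convergence. ∎

### 4.3. The limiting determinant

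From now on $Q,N,H,\vartheta$ are as in (4). For $\operatorname{Re}\lambda>0$ define

$$B(\lambda)=P_\varepsilon^{1/2}(\lambda-L_0)^{-1}P_\varepsilon^{-1/2}V,\qquad \mathcal D_\varepsilon=\det(I-B).$$

The symbol of $(\lambda-L_0)^{-1}$ is $O((1+k^2)^{-1})$, locally uniformly in $\lambda$ and uniformly in $\varepsilon$. Factoring $B$ into two Hilbert–Schmidt operators bounds its trace norm by $M\int P_\varepsilon\,dx=O(1/\varepsilon)$.

Thus $\mathcal D_\varepsilon$ is holomorphic, and $\varepsilon\log|\mathcal D_\varepsilon|$ is locally uniformly bounded above. Its zeros are the eigenvalues of $L_\varepsilon$, with algebraic multiplicity [15].

For large $\operatorname{Re}\lambda$ we have $\|B\|\le1/2$. The series $\varepsilon\log\mathcal D_\varepsilon=-\varepsilon\sum_n\operatorname{Tr}B^n/n$ then converges uniformly in $\varepsilon$.

Write $\operatorname{Tr}B^n$ as an $n$-fold kernel integral, with $x_1=X/\varepsilon$ and $x_j=x_1+\xi_j$. Conjugate by the constant phase matrix $\operatorname{diag}(e^{i\phi_\varepsilon(x_1)},e^{-i\phi_\varepsilon(x_1)})$. The integrand converges to its frozen-coefficient value. It is dominated because $P_\varepsilon$ and the kernel of $(\lambda-L_0)^{-1}$ decay exponentially. Taking Fourier transforms and summing over $n$ gives

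$$\varepsilon\log\mathcal D_\varepsilon\longrightarrow S(\lambda)=\frac1{2\pi}\iint\log\frac{F(ik)}{F_0(ik)}\,dk\,dX,$$

where $F_0=(\lambda-i(\nu+i\Omega)^2-id)(\lambda+i(\nu-i\Omega)^2+id)$.

Both $F$ and $F_0$ are monic quartics without a cubic term. By integration by parts and residues, the $k$-integral divided by $2\pi$ equals $\varsigma-\varsigma_0$. These are the sums of the right half-plane roots of $F$ and $F_0$. The sum $\varsigma_0$ does not depend on $\Omega$, so it equals $\varsigma$ at $P=0$.

Factor $F=(\nu^2-\varsigma\nu+A_1)(\nu^2+\varsigma\nu+A_2)$. Then

$$A_1+A_2=2N+\varsigma^2,\qquad \varsigma(A_1-A_2)=4\Omega\lambda,\qquad A_1A_2=\lambda^2.$$

Eliminating $A_1,A_2$ shows that $y=\varsigma^2/2$ solves

$$\mathcal C(y,P,w)=y(y+N)^2-w(y+2Q)=0,\qquad w=\lambda^2. \tag{15}$$

We call the root with $y\sim\lambda$ for large $\lambda$ the *physical root*. Changing variables by (5),

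$$S=\int_0^{P_0}\Big(\sqrt{2y(P,w)}-\sqrt{2y(0,w)}\Big)\rho\,dP,\qquad \rho=\frac1{\vartheta P\sqrt Q}. \tag{16}$$

**Lemma 1.** Let $\ell>0$. If the number of eigenvalues with $\operatorname{Re}\lambda>\ell$ is $o(1/\varepsilon)$ along a sequence $\varepsilon\to0$, then $S$ extends holomorphically to $\operatorname{Re}\lambda>\ell$.

*Proof.* A sequence of subharmonic functions that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [16, Theorem 4.1.9]. For $\varepsilon\log|\mathcal D_\varepsilon|$, the first alternative is excluded by the limit just found.

The Laplacian of this function is $2\pi\varepsilon$ times the counting measure of the zeros. The subsequential limit is therefore harmonic in $\operatorname{Re}\lambda>\ell$. It equals $\operatorname{Re}S$ for large $\operatorname{Re}\lambda$, which gives the extension. ∎

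### 4.4. Branch points of the cubic

Assume $b<b_c$. The first quadrant in $\lambda$ corresponds to the upper half-plane $\mathbb H$ in $w$.

If $Q=0$, then $\mathcal C=y[(y+G)^2-w]$ has multiple roots only for real $w$. If $wQ\ne0$, solving $\mathcal C=\mathcal C_y=0$ gives

$$y=-(m+2)Q,\qquad m(m+1)=-G/Q,\qquad w=m(m+2)^3Q^2. \tag{17}$$

We call these $w$ the *branch values* at $P$, and record three facts about them.

**(a) Triple roots.** These require $m=-1/2$, that is, $7P^2-3P+d=0$. Since $b_c<16/7$, this equation has real roots $0<P_a<P_b<3/7$. The corresponding values $w=-27Q^2/16$ satisfy $w_b<w_a<-d^2$.

**(b) Real powers.** For real $P$ with $G/Q\le1/4$, the branch values are real. If $G/Q=1/4+\tau^2$ with $\tau>0$, exactly one lies in $\mathbb H$. Its argument is

$$\pi-3\arctan(2\tau/3)+\arctan2\tau .$$

This decreases strictly from $\pi$ to $0$ and equals $5\pi/6$ at $G/Q=1$. Because $G-Q=-d-P^2<0$, we have $G/Q<1$ where $Q>0$, and $G/Q>1$ where $Q<0$.

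Consequently, for $P\in[0,P_0]$, branch values in $\mathbb H$ occur only when $P_a<P<P_b$. They form a bounded arc $\mathcal A$ contained in $\arg w\ge5\pi/6+\delta_2$ for some $\delta_2>0$. The closure of $\mathcal A$ meets the real axis only at $w_a$ and $w_b$. No other real $P$ has a branch value in the sector

$$\mathbb S=\{5\pi/6<\arg w<\pi\}.$$

**(c) Singular points.** At a point (17),

$$\mathcal C_P=2m(m+2)^2Q^2(G'-mQ').$$

So the curve $\mathcal C=0$ is singular there exactly when $1-2P=1/(2-m)$. In that case $G=(1-m)/[2(2-m)^2]$ and $4Q=b-(2-m)^{-2}$. Substitution into (17) gives $\Pi(m)=0$ and formula (7) for $w$.

The quartic $\Pi$ is positive for all $m\le1$:

- for $m\le-1$, $\Pi\ge8m^2+6m+2>0$;
- for $-1<m<0$, positivity is the assumption $b<b_c$;
- for $0\le m\le1$, $\Pi\ge2-2m+(b-1)m(m+1)>0$.

Since $\Pi(2)<0$, there are two real roots greater than $1$. The four roots sum to $3$, so the other two form a non-real pair.

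Real roots give $w>0$ in (7). Hence, for $w<0$, the curve has no singular point over $0<P<P_0$. Moreover, at most one $w\in\mathbb H$ gives a singular curve.

### 4.5. Obstruction to analytic continuation

**Lemma 2.** If $b<b_c$, then $S$ has no holomorphic extension to $\mathbb H$.

*Proof.* Fix $w_1\in(w_a,-d^2)$. As $P\to0$, the branch values tend to $0$ and $-d^2$. Choose $P_-\in(0,P_a)$ at which both exceed $w_1$. At $P_s$ they are $0$ and $27Q^2$. Thus, at both ends of $J=[P_-,P_s]$, all roots are simple for $w\le w_1$.

Put $S_J=\int_J\sqrt{2y}\,\rho\,dP$. By (b), $S-S_J$ is holomorphic in $\mathbb H$. Suppose that $S_J$ is holomorphic there too. We compute its boundary value at $w_1$ in two ways.

*Continuation from the left.* For $w\le w_1$ and $P\in J$, let $\tilde y$ be the root of (15) with positive imaginary part if there is one, and the middle real root otherwise. This function is jointly continuous, because a conjugate pair can only merge into the middle root. For $w<0$, all real roots lie in $[-2Q,0)$. Define

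$$\tilde S(w)=\int_J\sqrt{2\tilde y}\,\rho\,dP,\qquad 0\le\arg\sqrt{2\tilde y}\le\pi/2 .$$

This function is real-analytic on $(-\infty,w_1]$. To see this, note that by (c) the path $P\mapsto(P,\tilde y)$ lies in the smooth part of the curve. Near a given $w$, cover the path by finitely many charts in which $P$ or $y$ is a coordinate. In each chart, the form $\sqrt{2y}\,\rho\,dP$ has a primitive holomorphic in that coordinate and in $w$. Subdivide $J$ at points where the roots are simple. Then $\tilde S$ is a finite sum of differences of these primitives, and each is holomorphic in $w$.

For large negative $w$, the root $\tilde y\sim i\sqrt{|w|}$ is the physical root, so $\tilde S=S_J$. The identity theorem gives

$$S_J(w_1+i0)=\tilde S(w_1). \tag{18}$$

*Continuation from the right.* Now start at large positive $w$ and move just above the ray $[w_1,\infty)$. This path misses $\mathcal A$, so $S_J$ remains the integral over $J$ of the continued physical root.

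At $w_1+i0$ that root is real and negative, or it is $\tilde y$ or its conjugate. In each case

$$\operatorname{Re}\sqrt{2y}\le\operatorname{Re}\sqrt{2\tilde y}. \tag{19}$$

At $P=P_a$, the function $y\mapsto y(y+N)^2/(y+2Q)$ increases from $-\infty$ to $\infty$ on $(-2Q,\infty)$. Its only critical value on that interval is $w_a<w_1$. The physical root therefore stays real and simple along $[w_1,\infty)$. At $w_1$ it is the only real root.

The same holds for $P$ near $P_a$, and for those $P$ inequality (19) is strict. Since $\rho>0$, we obtain $\operatorname{Re}S_J(w_1+i0)<\operatorname{Re}\tilde S(w_1)$. This contradicts (18). ∎

### 4.6. Unstable eigenvalues: proof of Theorem 1

The discriminant of (15) with respect to $y$ is

$$4w\big[w^2+(18NQ-2N^2-27Q^2)w+GN^3\big].$$

For $w\ne0$ it has degree eight in $P$.

Let $w\in\mathbb S$ differ from the values (7). By (a) and (c), the eight zeros are simple. By (b), they avoid the fixed real points $0$, $P_-$, $P_s$ and the zeros of $Q$ and $\vartheta$. These zeros and fixed points include all singularities of $\sqrt{2y}\,\rho$ in the $P$-plane.

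As $w$ moves, the contour $J$ can therefore be deformed, with fixed ends, so as to avoid them. Hence $S_J$ continues analytically along every path in $\mathbb S$ that avoids the values (7). By (b), it is also holomorphic in $0<\arg w<5\pi/6+\delta_2$.

If no value (7) lay in $\mathbb S$, the monodromy theorem would extend $S_J$ to all of $\mathbb H$, contrary to Lemma 2. So exactly one does, and

$$\lambda_*\in\Lambda=\{5\pi/12<\arg\lambda<\pi/2\}.$$

Let $0<\ell<\operatorname{Re}\lambda_*$, and suppose that $S$ extends to $\operatorname{Re}\lambda>\ell$. The set $\Lambda\cap\{\operatorname{Re}\lambda<\operatorname{Re}\lambda_*\}$ is convex, omits $\lambda_*$, and meets this half-plane in a connected set. The monodromy theorem extends $S_J$ to all of $\Lambda$, and hence to the quadrant. This again contradicts Lemma 2. Lemma 1 now gives the eigenvalue count.

For an exact soliton, Eq. (2) in the rotating frame is semilinear parabolic, with finitely many eigenvalues in $\operatorname{Re}\lambda>\ell$. The strong unstable manifold theorem [17, Chapter 5] provides a nonconstant solution that tends to $U_\varepsilon$ as $z\to-\infty$. The translates and phase rotations of $U_\varepsilon$ form a closed set of equilibria. At $z=0$ that solution is at a positive distance from this set, which proves orbital instability. ∎

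### 4.7. Exponential amplification: proof of Theorem 2

For $(L_\varepsilon-\lambda)v=0$, set

$$Y=(e^{-i\phi_\varepsilon}v_1,\ e^{-i\phi_\varepsilon}v_1',\ e^{i\phi_\varepsilon}v_2,\ e^{i\phi_\varepsilon}v_2').$$

Then $Y'=A_\varepsilon Y$. The matrix $A_\varepsilon$ converges uniformly to a Lipschitz matrix $A(X,\lambda)$ with characteristic polynomial (9).

We use the following result [18, Lectures 4 and 6]. Suppose the eigenvalues of $A$ satisfy $|\operatorname{Re}\nu|\ge2p>0$ on an interval of $X$. Then, for small $\varepsilon$, the system has an exponential dichotomy there with rate $p$. Its dimensions are those of the frozen splitting, and its constant is uniform in $\varepsilon$ and in $\lambda$ on compact sets.

Put $\mathcal M=\sup_{z\ge0}e^{-\ell z}\|e^{zL_\varepsilon}\|$. We claim that $\log\mathcal M\ge p_*/\varepsilon$ for some $p_*>0$. We may assume $\mathcal M<\infty$.

Let $X_1>0$ be the point where $P=1/4$, so that $G=1/8$. Set

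$$\lambda_1=\tfrac18-2i\Omega(X_1)/\sqrt8,\qquad r=\tfrac12(\tfrac18-\ell),\qquad x_1=X_1/\varepsilon,\qquad x_2=(X_1+h)/\varepsilon.$$

We work on the disc $|\lambda-\lambda_1-\delta|\le r$, with small $\delta,h>0$ to be fixed.

Let $\mathcal G(\lambda)\xi$ be the value at $x_2$ of the $L^2$ solution that has jump $\xi\in\mathbb C^4$ at $x_1$. This solution is obtained by cutting off a local solution on $[x_1,x_1+1]$ and correcting it with the resolvent. On the disc the resolvent has norm at most $\mathcal M/r$. Hence $\mathcal G$ is holomorphic there, and

$$\|\mathcal G\|\le M\mathcal M. \tag{20}$$

On the right-hand quarter of the boundary circle, $\operatorname{Re}\lambda\ge1/8+r/2$. By (10) there is a dichotomy on the whole line, with a rate $p_1>0$ independent of $\delta$ and $h$. On this quarter,

$$\|\mathcal G\|\le Me^{-p_1h/\varepsilon}. \tag{21}$$

It remains to bound $\mathcal G$ from below at the center. At $(X_1,\lambda_1)$, the only imaginary root of $F$ is $\nu=i/\sqrt8$. It is simple, and $d\lambda/d\nu=-2\Omega<0$ there. It therefore becomes one of the two stable roots when $\lambda_1$ is replaced by $\lambda_1+\delta$.

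On $[X_1,X_1+h]$ its real part is $O(\delta+h)$, while the other stable root stays away from the imaginary axis. For small $\delta$ and $h$ we can thus choose $0<p_0\le p_1/8$ such that $A+p_0I$ is hyperbolic on this interval, with three unstable eigenvalues.

The corresponding three-dimensional space of solutions meets the two-dimensional space of solutions that decay at $+\infty$. A nonzero solution in the intersection gives

$$\|\mathcal G(\lambda_1+\delta)\|\ge M^{-1}e^{-p_0h/\varepsilon}. \tag{22}$$

The function $\log\|\mathcal G\|$ is subharmonic. Its sub-mean-value inequality, with (20)–(22), gives

$$-\frac{p_0h}{\varepsilon}\le-\frac{p_1h}{4\varepsilon}+\frac34\log\mathcal M+O(1).$$

This proves the claim with $p_*=p_1h/8$.

Finally, suppose that $\|e^{z_0L_\varepsilon}\|\le e^{\ell z_0}$ for some $z_0\in(0,T/\varepsilon]$. The semigroup property and the bound $\|e^{zL_\varepsilon}\|\le e^{Mz}$ give $\mathcal M\le e^{MT/\varepsilon}$. This is impossible when $T<p_*/M$. ∎

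## 5. Technical Validation

The following checks use only hand arithmetic.

At $P=0$, Eq. (15) gives $y=-d+\sqrt{d^2+\lambda^2}$. This agrees with the free value $\varsigma_0=\sqrt{-d-i\lambda}+\sqrt{-d+i\lambda}$.

The quotient in (6) is below $2.076$ at $m=-0.525$. The bound $b_c>2.075$ is equivalent to positivity on $(0,1)$ of

$$p(n)=2-5.3n-n^2+6.225n^3+2.075n^4.$$

This polynomial is positive for $n\le0.1$ and convex for $n\ge0.1$. Also $p(0.525)>2.8\times10^{-4}$ and $-0.0017<p'(0.525)<0<p'(0.53)$. Its minimum is therefore positive.

For $\tilde\chi=1.5$, $C=-2/3$ and $\Sigma=0.14$, one finds $b\approx1.348$ and $m\approx-0.548\pm0.386i$. Then $\lambda_*\approx0.021+0.45i$, which lies in $\Lambda$ as Sec. 4.6 requires.

# LIMITATIONS

The theorems hold for sufficiently small $\kappa/\gamma$ at fixed admissible parameters and fixed $\sigma$. No explicit bound on $\kappa/\gamma$ is obtained. At the value $0.1$ used in [1], the linear loss $\varepsilon s=0.021$ is comparable to $\operatorname{Re}\lambda_*$. The results therefore do not contradict those finite-time maps. They show that stability cannot persist into the adiabatic limit.

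The rate $\operatorname{Re}\lambda_*$ is a lower bound. For $b\ge b_c$, exponential amplification is proved, but spectral stability remains open. The noise estimate concerns the linearized equation. The pulse is taken from the time-domain adiabatic equations, and the algebraic spectral wings of [1] are not used.
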